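# Finding Lindahl Equilibria in Public Goods Economies

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the network model of public goods, Elliott and Golub characterized the Lindahl equilibria by an eigenvector condition, and Bodwin showed that they are exactly the core outcomes whose stability can be checked locally. We ask whether the agents can find one, and we prove a sharp threshold. Suppose that scaling all contributions by $\lambda\ge1$ does not lower marginal costs, and multiplies each marginal benefit by a factor between $\lambda^{-r}$ and $1$. If $r\le2$, an $\varepsilon$-approximate Lindahl equilibrium can be found in polynomial time, with polylogarithmic dependence on $1/\varepsilon$, using only ordinal queries. For every $r>2$, any negotiation protocol among $n$ agents needs $2^{\Omega(n/\log n)}$ bits of communication to reach constant accuracy. For every $r>2$ the problem is also PPAD-hard to approximate within any constant factor, even with additively separable utilities.

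An approximate core outcome, by contrast, can be found in polynomial time for all concave utilities. The two standard solution concepts of the model are therefore separated exponentially and unconditionally.

## 1 Introduction

### 1.1 Background on Lindahl Equilibria

Consider $n$ agents, each of whom can work at a private cost to benefit the others. Countries reducing their pollution are the usual example. Nobody wants to work alone, so any production has to be negotiated. The classical prediction for the result is due to Lindahl.

**Definition (Informal).** An outcome is a *Lindahl equilibrium* if there are personal prices, paid by each agent for each other agent's work, at which everyone would choose exactly that outcome. An outcome is in the *core* if no coalition can make all its members better off when the outsiders stop working.

Lindahl equilibria lie in the core [Fol70, EG19]. Elliott and Golub [EG19] proved that they are the outcomes at which each agent's contribution equals her eigenvector centrality in the network of marginal benefits. Bodwin [Bod17] characterized the whole core and gave an efficient membership test. He also showed that the Lindahl equilibria are the core outcomes that can be certified from local information.

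### 1.2 Algorithmic Properties of Lindahl Equilibria

The motivation for [Bod17], which goes back to Deng and Papadimitriou [DP94], is that a solution concept is credible only if agents with limited resources can carry out the computations it asks of them. A Lindahl equilibrium is easy to recognize, but to predict the result of a negotiation it must also be possible to *find*.

The eigenvector characterization does not give an algorithm, because the network itself changes with the outcome. Elliott and Golub solve the equations explicitly for linear and logarithmic benefits, and obtain existence in general from a fixed point argument.

### 1.3 Our Results

We show that the complexity of the search depends on how fast marginal benefits decay with scale. Call an economy *$r$-saturating* if scaling all actions by any $\lambda\ge1$ does not lower any marginal cost, and multiplies every marginal benefit by a factor in $[\lambda^{-r},1]$.

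An economy has *range $L$* if some Lindahl equilibrium has all actions in $[e^{-L},e^L]$. In an *$\varepsilon$-Lindahl equilibrium*, each agent's action is within a factor $e^\varepsilon$ of the one her equilibrium condition prescribes. A *scale query* shows an agent an outcome and asks whether she would like all actions scaled slightly up or slightly down. Formal definitions are in Section 2.

**Theorem 1.** *In a $2$-saturating economy of range $L$, an $\varepsilon$-Lindahl equilibrium can be found in time $\mathrm{poly}(n,L,\log(1/\varepsilon))$ using only scale queries.*

No functional form is assumed. As an example, the theorem covers every economy of the form
$$u_i(a)=\sum_k h_{ik}\big(\ell_{ik}(a_{-i})\big)-c_i(a_i),$$
where $c_i$ is a convex cost, each $\ell_{ik}$ is an increasing concave aggregate that is homogeneous of degree one, and each $h_{ik}$ is increasing and concave with $-th''(t)/h'(t)\le2$. The aggregates may be arbitrarily strong complements.

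The exponent $2$ cannot be increased at all.

**Theorem 2.** *Fix any $r>2$.*

*(a) There is a constant $\varepsilon>0$ with the following property. Suppose each agent knows only her own utility function. Then every randomized protocol that finds an $\varepsilon$-Lindahl equilibrium with probability at least $2/3$, in all $r$-saturating economies of range $O(n^2)$, communicates $2^{\Omega(n/\log n)}$ bits in the worst case.*

*(b) For every constant $\varepsilon>0$, however large, finding an $\varepsilon$-Lindahl equilibrium is PPAD-hard in $r$-saturating economies of constant range with explicit, additively separable utilities.*

Part (a) needs no complexity assumption. It applies to every bargaining procedure and price adjustment process, even if the agents are truthful and computationally unbounded.

The core has no such threshold. Bodwin remarks that finding a core outcome amounts to convex optimization, and we supply a short proof of a precise version.

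**Theorem 3.** *Let $u:[0,1]^n\to[0,1]^n$ be concave with positive externalities, and be given by a value oracle. An outcome in the $\varepsilon$-core can be found in time $\mathrm{poly}(n,\log(1/\varepsilon))$.*

Theorem 3 applies to the economies of Theorem 2 (see Section 5.4). In those economies the agents can quickly reach a coalitionally stable agreement, but they need exponential communication to reach one that is supported by prices. In view of [Bod17], the core outcomes that are simplest to verify can be exponentially harder to find than core outcomes in general.

### 1.4 Comparison with Prior Work

Computational work on Lindahl equilibria has concentrated on a different model, in which agents divide a fixed budget among projects. Convex programs are known there for special utility classes [FGM16, KP25], and Tao and Zheng [TZ25] give a duality with Fisher markets. Pyne and Verma [PV26], building on PCP for PPAD, prove hardness in that model for both the approximate core and approximate Lindahl equilibria. Their hardness passes through the core, a route that Theorem 3 closes in our setting. We know of no earlier lower bound for finding Lindahl equilibria in the Elliott–Golub model.

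Our threshold has a parametric relative for private goods. CES exchange markets are tractable for exponents $\rho\ge-1$ [CMPV05] and PPAD-hard for $\rho<-1$ [CPY17]. Unlike in those markets, complementarity is harmless here.

The new parts of this paper are the structural theorem of Section 3 and the constructions of Section 5. We borrow the following ideas and tools.

- Bounding elasticities in logarithmic coordinates is a standard way to prove uniqueness of equilibria; see [AAL24].
- Using communication complexity to limit adjustment dynamics follows [HM10, BR17].
- Our reductions start from hard problems of Ganor, Karthik and Pálvölgyi [GKP19] and of Deligkas, Fearnley, Hollender and Melissourgos [DFHM24].
- Theorem 3 adapts Shapley's greedy construction for convex games [Sha71].
- Theorem 1 calls the recent polynomial-time algorithm for maximum-norm contractions, presented by Fearnley [Fea26], who credits it to OpenAI. Polynomial query complexity was known earlier [CLY24].

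Appendix A gives a direct algorithm that avoids [Fea26] for economies with bounded elasticities. That class contains all our hard instances, so the threshold itself does not depend on [Fea26].

## 2 The Model and Basic Definitions

### 2.1 Notation Conventions

We write $\|\cdot\|$ for the maximum norm and $a_{-i}$ for $a$ without its $i$th entry. Logarithms and exponentials of vectors are taken entrywise. For an outcome $a>0$ we write $x=\log a$. The operator $D=\sum_k a_k\,\partial/\partial a_k$ differentiates along rays from the origin.

### 2.2 Economic Model

We use the model of [EG19]. Each agent $i\in[n]$ chooses an action $a_i\ge0$. Her utility $u_i$ is concave and continuously differentiable on $\mathbb R^n_{\ge0}$, and we take it to be $C^2$ on $\mathbb R^n_{>0}$. We assume:

- *Costly actions:* $\partial_iu_i<0$.
- *Positive externalities:* $\partial_ju_i\ge0$ for $j\ne i$.
- *Connectedness:* the benefits matrix $B(a)$, with $B_{ij}=\partial_ju_i/(-\partial_iu_i)$ for $j\neq i$ and $B_{ii}=0$, is irreducible.

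Our hard instances have strictly positive externalities, as in [Bod17]. Theorem 3 needs neither differentiability nor costly actions.

**Definition (Saturation).** The economy is *$r$-saturating* if, at every $a>0$ and for all $j\ne i$,
$$-r\,\partial_ju_i\ \le\ D\,\partial_ju_i\ \le\ 0\qquad\text{and}\qquad D\,\partial_iu_i\le0 .$$

Integrating along rays gives the description in Section 1.3.

### 2.3 Game Theory Definitions

An outcome $a\ne0$ is a *Lindahl equilibrium* if there are prices $P_{ij}$ such that, for every $i$, it maximizes $u_i(a')$ subject to $\sum_{j\ne i}P_{ij}a'_j\le a'_i\sum_{j\ne i}P_{ji}$. We only need the following characterization. Put
$$G_i(a):=Du_i(a)=\sum_j a_j\,\partial_ju_i(a).$$

**Theorem 4 ([EG19, Theorem 1]).** *An outcome $a\neq0$ is a Lindahl equilibrium if and only if $B(a)a=a$, that is, $G_i(a)=0$ for all $i$.*

By irreducibility, every such outcome is strictly positive.

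**Definition (Approximate equilibrium).** An outcome $a>0$ is an *$\varepsilon$-Lindahl equilibrium* if for each $i$ there is $a_i'\in[e^{-\varepsilon}a_i,e^\varepsilon a_i]$ with $G_i(a_i',a_{-i})=0$.

When $u_i=b_i(a_{-i})-a_i$, this says precisely that $e^{-\varepsilon}a\le B(a)a\le e^\varepsilon a$. As usual in equilibrium computation, we approximate the equilibrium conditions and do not require closeness to an exact equilibrium.

A *scale query* returns the sign of $G_i(a)$ for a chosen agent $i$ and rational $a>0$. The range bound $L\ge1$ is given to the algorithm. In a *protocol*, the agents broadcast bits and the transcript determines the output.

**Definition (Approximate core).** An outcome $a$ is in the *$\varepsilon$-core* if there is no nonempty coalition $C$ and outcome $a'$, vanishing outside $C$, with $u_i(a')>u_i(a)+\varepsilon$ for all $i\in C$.

## 3 A Metric Structure Theorem for Lindahl Equilibria

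Given the actions of the others, call $a_i>0$ a *break-even action* for agent $i$ if $G_i(a_i,a_{-i})=0$. We show that in a $2$-saturating economy, break-even actions never magnify a relative change.

**Theorem 5.** *In a $2$-saturating economy that has a Lindahl equilibrium, each agent $i$ has a unique break-even action $e^{T_i(x)}$ at every outcome $e^x$. The map $T:\mathbb R^n\to\mathbb R^n$ is $C^1$ and satisfies*
$$\|T(x)-T(y)\|\le\|x-y\| .$$

*Proof.* Fix $i$. Regard $G=G_i(e^x)$ as a function of $x$, and put $m_j=|a_j\partial_ju_i|$. Then $G=\sum_{j\ne i}m_j-m_i$. By the symmetry of second derivatives,
$$\frac{\partial G}{\partial x_k}=a_k\Big(\partial_ku_i+\sum_ja_j\,\partial_k\partial_ju_i\Big)=a_k\big(\partial_ku_i+D\,\partial_ku_i\big).$$
So the hypothesis, which concerns only rays, controls $G$ in every direction:
$$\Big|\frac{\partial G}{\partial x_k}\Big|\le m_k\quad(k\ne i),\qquad\frac{\partial G}{\partial x_i}\le-m_i<0 .$$
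In particular, there is at most one break-even action.

By the implicit function theorem, the set $E$ of vectors $x_{-i}$ that have a break-even action is open, and $T_i$ is $C^1$ on $E$. Define $w_{ik}(x)=m_k/m_i$ for $k\ne i$, evaluated at $(T_i(x),x_{-i})$, and set $w_{ii}=0$. Since $G=0$ at that point,
$$\Big|\frac{\partial T_i}{\partial x_k}\Big|\le w_{ik},\qquad\sum_kw_{ik}=1. \tag{1}$$
Thus $T_i$ is $1$-Lipschitz along every segment contained in $E$.

It remains to show that $E=\mathbb R^{n-1}$. The Lindahl equilibrium gives a point of $E$. Suppose a segment starting there leaves $E$, and consider its first point outside $E$. The Lipschitz bound shows that $T_i$ has a finite limit as we approach this point. By continuity of $G$, the limit gives a break-even action there, a contradiction. ∎

Consequently, $e^x$ is an $\varepsilon$-Lindahl equilibrium exactly when $\|T(x)-x\|\le\varepsilon$. The theorem also has a topological consequence.

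**Corollary 6.** *The set of Lindahl equilibria of a $2$-saturating economy is path connected.*

*Proof.* Let $x,y$ be fixed points of $T$. The points within distance $\|x-y\|/2$ of both form a nonempty box that $T$ maps into itself. By Brouwer's theorem, this box contains a fixed point. Repeating this gives a Lipschitz map from the dyadic rationals in $[0,1]$ to the fixed point set. That set is closed, so the map extends to a path. ∎

## 4 Algorithms

### 4.1 Finding a Lindahl Equilibrium

Let $T$ be the map of Theorem 5, and let $x^*$ be a fixed point with $\|x^*\|\le L$. Assume $\varepsilon\le1$, and put
$$\gamma=\frac{\varepsilon}{8L},\qquad S=(1-\gamma)T .$$
The contraction $S$ has a unique fixed point $z$.

**Lemma 7.** *We have $\|z\|\le2L$. If $\|x-z\|\le3\gamma$, then $e^x$ is an $\varepsilon$-Lindahl equilibrium.*

*Proof.* From $\|z-x^*\|\le(1-\gamma)\|z-x^*\|+\gamma\|x^*\|$ we get $\|z-x^*\|\le L$. Hence $\|z\|$ and $\|T(z)\|$ are at most $2L$. Then
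$$\|T(x)-x\|\le2\|x-z\|+\gamma\|T(z)\|\le6\gamma+2L\gamma\le\varepsilon.\qquad∎$$

**Lemma 8.** *For rational $x$, scale queries suffice to compute $T(x)$ within $\delta$, in time polynomial in $n$, $L$, $\|x\|$, $\log(1/\delta)$ and the length of $x$.*

*Proof.* Choose a rational $a$ with $\|\log a-x\|\le\delta/2$. This changes $T$ by at most $\delta/2$. We have $\|T(\log a)\|\le\|\log a\|+2L$, and $G_i$ is strictly decreasing in $a_i$. So each break-even action can be located by bisection. ∎

We use the following result, which applies to any cube after rescaling.

**Theorem 9 ([Fea26, Theorem 4.1]).** *Given oracle access to a map $g:[0,1]^n\to[0,1]^n$ that is $(1-\gamma)$-Lipschitz in the maximum norm, one can find $x$ with $\|g(x)-x\|\le\delta$ in time $\mathrm{poly}(n,\log(1/\gamma),\log(1/\delta))$.*

*Proof of Theorem 1.* Let $\Omega=[-2L,2L]^n$ and $\delta=\gamma^2$. Let $g:\Omega\to\Omega$ be $S$ followed by coordinatewise projection onto $\Omega$. This is a $(1-\gamma)$-contraction with fixed point $z$. We run the algorithm of Theorem 9 on it.

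We can evaluate $g$ only approximately, so we must keep our answers consistent. We answer the queries $x^1,x^2,\dots$ with points $y^1,y^2,\dots\in\Omega$ such that
$$\|y^s-g(x^s)\|\le\delta,\qquad\|y^s-y^t\|\le(1-\gamma)\|x^s-x^t\|. \tag{2}$$
Given a new query $x$ and a coordinate $i$, consider the interval $[-2L,2L]$ and the intervals $y_i^s\pm(1-\gamma)\|x-x^s\|$ for earlier $s$. By (2) they meet pairwise, and each meets the interval $J=g_i(x)\pm\delta$. Hence their intersection $I$ meets $J$.

Use Lemma 8 to compute a point of $J$, and answer with the nearest point of $I$. That point lies in $I\cap J$, so (2) is preserved. The answers have length polynomial in the total length of the queries.

Any finite list of answers satisfying (2) extends to a $(1-\gamma)$-contraction of $\Omega$: take $\min_s\{y^s_i+(1-\gamma)\|x-x^s\|\}$ in coordinate $i$ and project. So the algorithm stops in polynomial time with some point $x$. Answer one more query at $x$, obtaining $y$. The whole run is consistent with a contraction taking the value $y$ at $x$, so $\|y-x\|\le\delta$.

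It follows that $\|g(x)-x\|\le2\gamma^2$, and therefore $\|x-z\|\le2\gamma$. Output a rational $a$ with $\|\log a-x\|\le\gamma$ and apply Lemma 7. ∎

### 4.2 Finding a Core Outcome

We admit the agents one at a time. Each newcomer receives as much utility as possible, subject to the promises made to earlier agents.

*Proof of Theorem 3.* Let $\eta=\varepsilon/(n+1)$ and $a^0=0$. Stage $k$ produces a number $t_k$ and an outcome $a^k$, supported on $[k]$, with
$$u_j(a^k)\ge t_j-k\eta\qquad\text{for all }j\le k. \tag{3}$$
For a number $\tau$, consider the following concave function on outcomes supported on $[k]$:
$$f_\tau(a)=\min\Big\{u_k(a)-\tau,\ \min_{j<k}\big(u_j(a)-t_j+(k-1)\eta\big)\Big\}.$$
A bounded concave function on a cube can be maximized to any additive accuracy in polynomial time from a value oracle [GLS88, Section 4.3]. So we can either *accept* $\tau$, by finding a point with $f_\tau\ge-\eta$, or *reject* it, by establishing that $\max f_\tau<0$.

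The value $\tau=0$ is accepted, since $f_0(a^{k-1})\ge0$. Every $\tau>1+\eta$ is rejected. Binary search over multiples of $\eta$ therefore finds an accepted value $t_k$ such that $t_k+\eta$ is rejected. The point $a^k$ found for $t_k$ satisfies (3).

We output $a^n$. Suppose that a coalition $C$ has an outcome $a'$ violating the $\varepsilon$-core condition. By (3), $u_j(a')>t_j+\eta$ for all $j\in C$. Let $k=\max C$, and let $c$ be the coordinatewise maximum of $a'$ and $a^{k-1}$. Positive externalities give the following.

- Since $c_k=a'_k$, we have $u_k(c)\ge u_k(a')>t_k+\eta$.
- If $j<k$ and $c_j=a_j^{k-1}$, then $u_j(c)\ge u_j(a^{k-1})\ge t_j-(k-1)\eta$.
- If $j<k$ and $c_j>a_j^{k-1}$, then $c_j=a'_j$ and $j\in C$, so $u_j(c)\ge u_j(a')>t_j$.

Thus $f_{t_k+\eta}(c)\ge0$, although $t_k+\eta$ was rejected in stage $k$. This is a contradiction. ∎

## 5 Lower Bounds Above the Threshold

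Fix $r>2$ and a rational $\kappa$ with $1<\kappa\le\min\{r-1,2\}$. An agent's break-even action can now fall like the $\kappa$th power of another agent's action. A chain of such agents magnifies a small signal until it can be read as a bit.

### 5.1 Gates and Comparators

Fix a rational $\varepsilon>0$. Put $\delta=4\varepsilon$ and $\theta=2\delta/(\kappa-1)$, and let $W\ge\max\{3\theta,3\}$ be an integer. Note that $\varepsilon\le W/24$ and $W-\delta\ge2\theta$.

**Benefit functions.** Let $\varphi$ be continuous and piecewise linear, with slopes in $[-\kappa,1]$ and slope $1$ near $-\infty$. Let $\bar\varphi(t)$ be the average of $\varphi$ over $[t-\varepsilon/2,t+\varepsilon/2]$, so that $\bar\varphi$ is $C^1$ and $|\bar\varphi-\varphi|\le\varepsilon$. Define
$$h_\varphi(s)=\int_{-\infty}^{\log s}e^{\bar\varphi(t)}\,dt .$$
Then $h_\varphi$ is linear near $0$, and
$$s\,h_\varphi'(s)=e^{\bar\varphi(\log s)},\qquad-\frac{s\,h_\varphi''(s)}{h_\varphi'(s)}=1-\bar\varphi'(\log s)\in[0,1+\kappa].$$
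So $h_\varphi$ is increasing and concave, and it satisfies the $r$-saturation inequalities. These properties are preserved by sums.

**Utilities.** Every agent in our constructions has a utility of the form
$$u_i(a)=b_i(a_{-i})+\eta\sum_{j\ne i}\log(1+a_j)-a_i ,$$
where $0<\eta\le\varepsilon e^{-2W}/n$ is rational. The middle term makes all externalities strictly positive. Write $V_i=Db_i$. The break-even action of agent $i$ is then
$$V_i+\eta\sum_{j\ne i}\frac{a_j}{1+a_j}\ \in\ \big[V_i,\ V_i+\varepsilon e^{-2W}\big].$$
Every $b_i$ we use will satisfy
$$\min\{\textstyle\min_jx_j+4W,\,-W\}-\varepsilon\ \le\ \log V_i\ \le\ W+\varepsilon+1. \tag{4}$$

**Lemma 10.** *An economy satisfying (4) has range $2W$. At every $\varepsilon$-Lindahl equilibrium, $x_i\ge-2W$ and $|x_i-\log V_i|\le2\varepsilon$ for all $i$.*

*Proof.* If all $x_j\ge-2W$, then $V_i\ge e^{-W-\varepsilon}\ge e^{-2W}$, so the break-even action lies in $[V_i,e^\varepsilon V_i]$. By (4), the logarithmic break-even map therefore sends $[-2W,2W]^n$ into itself. Brouwer's theorem gives the range bound.

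At an $\varepsilon$-Lindahl equilibrium, let $m=\min_jx_j$. Applying (4) to an agent attaining this minimum gives $m\ge\min\{m+4W,-W\}-2\varepsilon$. This forces $m\ge-W-2\varepsilon\ge-2W$. The last claim now follows from the first sentence of the proof. ∎

**Gates.** Let $[t]_W$ denote $t$ truncated to $[-W,W]$. A *gate* is an agent with a set $I$ of one or two other agents as inputs, and a threshold $c$. Her benefit is
$$b_i=\sum_{j\in I}h_\varphi(a_j),\qquad\varphi(t)=\min\big\{t+4W,\ [-\kappa(t-c)]_W\big\}.$$
This satisfies (4). We use two-input gates only when $\varepsilon\ge1$.

Call $s=\min_{j\in I}x_j-c$ the gate's *signal*. For $t\ge-2W$, the minimum defining $\varphi$ is attained by its second term. So at an $\varepsilon$-Lindahl equilibrium, Lemma 10 gives
$$\big|x_i-[-\kappa s]_W\big|\le3\varepsilon+\log|I|\le\delta. \tag{5}$$

**Comparators.** A *comparator* of length $k$ is a gate followed by $k-1$ further gates, each with threshold $0$ and with the previous gate as its only input. Its signal is that of its first gate, and its *output* is its last agent. We always choose $k=O(\log(W/\theta))$ so that $\big(\frac{1+\kappa}2\big)^k\theta\ge W$, with whichever parity we need.

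Call agent $i$ *high* if $x_i\ge W-\delta$, and *low* if $x_i\le-(W-\delta)$.

**Lemma 11.** *At an $\varepsilon$-Lindahl equilibrium, a comparator of even length has high output if its signal is at least $\theta$, and low output if its signal is at most $-\theta$. For odd length the conclusions are reversed.*

*Proof.* Suppose a gate has signal $s$ with $|s|\ge\theta$. Then $\delta\le\frac{\kappa-1}2|s|$. By (5), $x_i$ has the sign opposite to $s$, and
$$|x_i|\ge\min\Big\{\tfrac{1+\kappa}2|s|,\ W-\delta\Big\}\ge\theta .$$
Apply this $k$ times. ∎

### 5.2 PPAD-Hardness

An instance of Pure-Circuit is a possibly cyclic circuit in which each node is the output of exactly one gate. A solution assigns each node a value in $\{0,1,\bot\}$ and satisfies two kinds of gates.

- NOR has two inputs and one output. If both inputs are $0$, the output is $1$. If some input is $1$, the output is $0$.
- PURIFY has one input and two outputs. At least one output is in $\{0,1\}$. If the input is in $\{0,1\}$, both outputs equal it.

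Finding a solution is PPAD-complete [DFHM24].

*Proof of Theorem 2(b).* Increasing $\varepsilon$ only makes the problem easier, so assume $\varepsilon$ is a positive integer. Take $W=\lceil3\theta\rceil$. Represent each node by the output of a comparator, and read high as $0$, low as $1$, and anything else as $\bot$.

For a NOR gate, use an odd comparator with the two given inputs and threshold $0$. If both inputs are high, its output is low. If one input is low, its output is high.

For a PURIFY gate with input $j$, use two even comparators with input $j$ and thresholds $-\theta$ and $\theta$. If $x_j\ge0$ the first output is high, and if $x_j\le0$ the second is low. If $j$ is high or low, then $|x_j|\ge2\theta$, and both outputs agree with $j$.

So every $\varepsilon$-Lindahl equilibrium yields a solution. The economy has linearly many agents and constant range. Its utilities are sums of one-variable functions, drawn from a fixed finite list up to the coefficient $\eta$. ∎

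### 5.3 The Communication Lower Bound

We reduce from the following two-party problem.

**Theorem 12 ([GKP19, Corollary 1.3]).** *There are constants $\lambda$ and $\varepsilon_0\in(0,1)$ for which the following holds. Alice and Bob each hold a map $[0,1]^d\to[0,1]^{d/2}$ that is $\lambda$-Lipschitz in the maximum norm. Let $F:[0,1]^d\to[0,1]^d$ be the concatenation of the two maps. Finding $\xi$ with $\|F(\xi)-\xi\|\le\varepsilon_0$ requires $2^{\Omega(d)}$ bits of randomized communication.*

The difficulty is that $F$ is arbitrary, whereas benefits must be increasing and concave. We hide each coordinate of $F$ in a small perturbation of a logarithmic benefit. The logarithms supply enough curvature to absorb the perturbation, yet they contribute only a constant to $V_i$.

**Smoothing $F$.** Put $\sigma=\varepsilon_0/2$. For $y\in\mathbb R^d$, let $\xi(y)$ be the coordinatewise projection of $\frac12\mathbf 1+\frac{y}{2W}$ onto $[0,1]^d$.

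**Claim 13.** *If $W\ge Cd^2$ for a suitable constant $C$, then for each $i$ there is a smooth $f_i:\mathbb R^d\to[-1,1]$, depending only on $F_i$, such that:*

1. *$f_i$ vanishes outside $[-2W,2W]^d$;*
2. *all its first and second partial derivatives are at most $d^{-2}$ in absolute value;*
3. *$|f_i(y)-(F_i(\xi(y))-\xi_i(y))|\le\sigma/4$ whenever $\|y\|\le3W/2$.*

*Proof.* In the variable $y/W$, the function $F_i(\xi)-\xi_i$ is $(\lambda+1)$-Lipschitz and bounded by $1$. Convolve it with a product of $d$ identical smooth probability densities, each supported within $\sigma/(4\lambda+4)$ of $0$. Then multiply by a product of $d$ smooth cutoffs with values in $[0,1]$, equal to $1$ on $[-3/2,3/2]$ and $0$ outside $[-2,2]$.

A partial derivative of order at most two touches at most two factors of each product. It is therefore bounded by a constant independent of $d$. Returning to the variable $y$ divides this bound by at least $W$. ∎

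**Sensors.** The economy will have a *reference agent* $0$ and *state agents* $1,\dots,d$. For each $i\in[d]$ we add a *sensor* agent whose benefit depends on these $d+1$ actions.

Fix a smooth function $\chi$, supported in $[-2,2]$, with $\chi(t)=t$ on $[-1,1]$. Put
$$y_j=x_j-x_0,\qquad\psi(t)=\min\{t+4W,0\},\qquad\omega_0=\tfrac12,\qquad\omega_j=\tfrac1{2d}\quad(1\le j\le d).$$
The $i$th sensor has benefit
$$b(a)=\sum_{j=0}^d\omega_jh_\psi(a_j)+\alpha P(x),\qquad P(x)=\chi(x_0)f_i(y).$$
The perturbation is compactly supported in the open orthant, and we extend it by zero to the boundary.

**Lemma 14.** *For a sufficiently small absolute constant $\alpha\in(0,\frac12]$, the function $b$ is increasing and concave, and it satisfies (4) and the $2$-saturation inequalities. If $x_0,\dots,x_d>-3W$, then*
$$Db=1+\alpha\chi'(x_0)f_i(y).$$

*Proof.* Subscripts on $P$ and $\Phi$ denote derivatives with respect to $x$. By Claim 13 and the chain rule, the quantity $|P_j|+\sum_k|P_{jk}|$ is $O(1)$ for $j=0$ and $O(1/d)$ for $j\ge1$. Choose $\alpha$ so that $\alpha$ times this quantity is at most $\omega_j/2$ for every $j$.

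The support of $P$ lies in the region where all $x_j>-3W$. In that region $h_\psi(a_j)=x_j+\text{const}$, so the function $\Phi(x)=b(e^x)$ satisfies
$$\Phi_j=\omega_j+\alpha P_j\ \ge\ \omega_j/2\ \ge\ \sum_k|\Phi_{jk}| .$$
Now $a_j\partial_jb=\Phi_j>0$, and
$$a_ja_k\,\partial_j\partial_kb=\Phi_{jk}-\mathbf 1[j=k]\,\Phi_j .$$
This symmetric matrix is negative semidefinite by Gershgorin's theorem. Its $j$th row sum is $a_jD\partial_jb$ and lies in $[-2\Phi_j,0]$, which gives $2$-saturation.

Adding a common constant to $x_0,\dots,x_d$ leaves $y$ unchanged. Hence $Db=\sum_j\Phi_j=1+\alpha\chi'(x_0)f_i(y)$. This value lies in $[\frac12,\frac32]$, so (4) holds in the region.

Off the support of $P$, the function $b$ agrees locally with $\sum_j\omega_jh_\psi(a_j)$. That function satisfies all the required inequalities, since $\psi$ has slopes $0$ and $1$. ∎

*Proof of Theorem 2(a).* Choose a rational constant $\varepsilon>0$ so small that $\theta+2\varepsilon\le\alpha\sigma/2$. Take $W=\Theta(d^2)$ as in Claim 13. Complete the economy as follows.

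- The reference agent has benefit $h_\psi(a_1)$.
- State agent $i$ is the output of an even comparator with threshold $0$, whose only input is the $i$th sensor.

There are $O(d\log d)$ agents, and we may pad with copies of the reference agent. The economy is $r$-saturating and has range $2W$.

Consider an $\varepsilon$-Lindahl equilibrium, and write $\xi=\xi(y)$. By Lemma 10, $V_0=1$ and $|x_0|\le2\varepsilon\le1$, so $\chi'(x_0)=1$. By Lemmas 10 and 14, the logarithm of the $i$th sensor's action is within $2\varepsilon$ of $\log(1+\alpha f_i(y))$. By (5), $\|y\|\le W+6\varepsilon\le3W/2$.

Suppose that $f_i(y)\ge\sigma$. Then the $i$th comparator has signal at least $\alpha\sigma/2-2\varepsilon\ge\theta$, so state agent $i$ is high. Thus $y_i\ge W-6\varepsilon$ and $\xi_i\ge1-\varepsilon$. Since $F_i\le1$, Claim 13 gives $f_i(y)\le\varepsilon+\sigma/4<\sigma$, a contradiction.

Likewise, if $f_i(y)\le-\sigma$, then state agent $i$ is low and $\xi_i\le\varepsilon$. This gives $f_i(y)\ge-\varepsilon-\sigma/4>-\sigma$, again a contradiction.

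So $|f_i(y)|<\sigma$ for every $i$, and
$$\|F(\xi)-\xi\|\le5\sigma/4\le\varepsilon_0 .$$
Only the sensors' utilities depend on $F$. Alice knows the first half of them and Bob knows the second half. They can therefore simulate any protocol among the agents and read $\xi$ from its output. Theorem 12, with $d=\Theta(n/\log n)$, completes the proof. ∎

The same bound applies to algorithms that query the utilities and their derivatives to polynomially many bits, because the agents can broadcast the answers.

### 5.4 Separation from the Core

Theorem 3 is stated for bounded actions, so we check that it covers the economies above. They satisfy $u_i(0)=0$ and $V_i(s\mathbf 1)\le e^{O(W)}\min\{s,1\}$. Integrating along the diagonal and using monotonicity, every agent's total benefit on $[0,A]^n$ is at most $e^{O(W)}(1+\log A)$ for $A\ge1$. Hence there is $A_0=e^{O(W)}$ such that, at any outcome outside $[0,A_0]^n$, the agent with the largest action has negative utility.

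Rescale actions and utilities, and apply Theorem 3 on $[0,A_0]^n$ to obtain an $\varepsilon'$-core outcome for that box. This takes time $\mathrm{poly}(n,W,\log(1/\varepsilon'))$. Every agent receives at least $-\varepsilon'$, since she could deviate to $0$ alone. Any deviation gaining more than $\varepsilon'$ would thus give all its members positive utility, and so would lie in the box.

The output is therefore in the $\varepsilon'$-core of the whole economy. Broadcasting the oracle answers turns the algorithm into a protocol with polynomial communication, against $2^{\Omega(n/\log n)}$ bits for a Lindahl equilibrium.

## Appendix A: A Direct Algorithm for Smooth Economies

Call an economy *$q$-smooth* if $|a_k\partial_k\partial_ju_i|\le q\,|\partial_ju_i|$ for all $i,j,k$ and all $a>0$. The formulas in Section 5 show that all our hard instances are $3$-smooth. We prove the following without Theorem 9.

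**Theorem 15.** *In a $q$-smooth, $2$-saturating economy of range $L$, an $\varepsilon$-Lindahl equilibrium can be found with scale queries in time $\mathrm{poly}(n,q,L,\log(1/\varepsilon))$.*

We find a potential function that is linear in $2n$ unknown parameters, and search for those parameters with the ellipsoid method. Related methods handle the Euclidean norm [STW93] and even $\ell_p$ norms [DFZ26].

### A.1 An Exponential Inequality

**Lemma 16.** *The weights in (1) satisfy $|\partial w_{ij}/\partial x_k|\le K\min\{w_{ij},w_{ik}\}$, where $K=4(q+1)$.*

*Proof.* Fix $i$ and write $w_j=w_{ij}$. The claim is trivial if $j=i$ or $k=i$, so assume otherwise. Let $U(x)=u_i(e^x)$, so that $m_j=|U_j|$. Smoothness and symmetry give $|U_{jk}|\le(q+1)\min\{m_j,m_k\}$ for all pairs of indices.

Along the graph of $T_i$, the derivative of $m_j$ with respect to $x_k$ is $U_{jk}+U_{ji}\,\partial T_i/\partial x_k$. By (1), its absolute value is at most $2(q+1)m_i\min\{w_j,w_k\}$. Similarly, the derivative of $m_i$ has absolute value at most $2(q+1)m_iw_k$. Apply the quotient rule to $w_j=m_j/m_i$, using $w_jw_k\le\min\{w_j,w_k\}$. ∎

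**Lemma 17.** *Let $Q=2nK$. For all $x,z\in\mathbb R^n$ and all $i$,*
$$e^{Q|T_i(x)-T_i(z)|}\le\sum_jw_{ij}(z)\,e^{Q|x_j-z_j|}.$$

*Proof.* Write $w_j=w_{ij}$, $p_j=w_j(z)$ and $\nu=nK$. Define $M\ge0$ by $e^{QM}=\sum_jp_je^{Q|x_j-z_j|}$. We must show that $|T_i(x)-T_i(z)|\le M$.

Let $s_j$ and $t_j$ be the positive and negative parts of $|x_j-z_j|-M$, and put
$$X_j=\frac{e^{\nu s_j}-1}\nu,\qquad Y_j=\frac{1-e^{-\nu t_j}}\nu,\qquad\bar X^2=\sum_jp_jX_j^2,\qquad\bar Y^2=\sum_jp_jY_j^2 .$$
We have $\sum_jp_je^{2\nu(s_j-t_j)}=1$ and $s_jt_j=0$. Expanding $(1+\nu X_j)^2$ and $(1-\nu Y_j)^2$ gives
$$\sum_jp_jY_j-\sum_jp_jX_j=\tfrac\nu2(\bar X^2+\bar Y^2)\ge\nu\bar X\bar Y. \tag{6}$$

We travel from $z$ to $x$ in two phases. At each moment, every coordinate either rests or moves toward its target at unit speed. By Lemma 16, $|\dot w_j|\le\nu w_j$ throughout.

In the first phase, coordinate $j$ moves during the time interval $[0,s_j]$. At time $\tau$ we have $w_j\le p_je^{\nu\tau}$, so by (1), $T_i$ changes by at most $\sum_jp_jX_j$. Let $p'$ be the weights at the end of this phase. Using $\min\{w_j,w_k\}\le\sqrt{w_jw_k}$ in Lemma 16, and then Cauchy–Schwarz,
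$$|p_j'-p_j|\le K\sqrt{p_j}\sum_k\sqrt{p_k}\,X_k\le K\sqrt{np_j}\,\bar X. \tag{7}$$

The second phase lasts for time $M$. Coordinate $j$ rests until time $t_j\le M$ and then moves, so it ends at $x_j$. At each moment, $|\dot T_i|$ is at most $1$ minus the total weight of the resting coordinates. Since $w_j\ge p_j'e^{-\nu\tau}$ at time $\tau$, the change in $T_i$ is at most
$$M-\sum_jp_j'Y_j\ \le\ M-\sum_jp_jY_j+\nu\bar X\bar Y,$$
by (7) and Cauchy–Schwarz. Adding the two phases and using (6) bounds the total change by $M$. ∎

### A.2 Proof of Theorem 15

Let $\gamma$, $S$ and $z$ be as in Section 4.1. By Lemma 7, it suffices to find $x$ with $\|S(x)-x\|\le2\gamma^2$, since then $\|x-z\|\le2\gamma$.

**The potential.** Put $c(t)=\cosh(Qt)-1$. The function $s\mapsto(s+1/s)/2$ is convex and increasing on $[1,\infty)$. So Lemma 17 and Jensen's inequality give
$$c\big(T_i(x)-T_i(z)\big)\le\sum_jw_{ij}(z)\,c(x_j-z_j).$$
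Since $c$ is convex with $c(0)=0$, we also have $c((1-\gamma)t)\le(1-\gamma)c(t)$. Therefore
$$c\big(S_i(x)-z_i\big)\le\sum_j\Pi_{ij}\,c(x_j-z_j),\qquad\Pi_{ij}=(1-\gamma)w_{ij}(z)+\gamma/n .$$
The stochastic matrix $\Pi$ has a stationary distribution $\pi$, whose entries are at least $\gamma/n$. Averaging with $\pi$ gives, for every $x$,
$$\sum_i\pi_i\cosh\big(Q(S_i(x)-z_i)\big)\le\sum_i\pi_i\cosh\big(Q(x_i-z_i)\big). \tag{8}$$

**Linearization.** Define vectors in $\mathbb R^{2n}$ by
$$v(x)=\big(e^{QS(x)}-e^{Qx},\ e^{-QS(x)}-e^{-Qx}\big),\qquad\zeta^*=\big((\pi_ie^{-Qz_i})_i,\ (\pi_ie^{Qz_i})_i\big).$$
Then (8) says that $v(x)\cdot\zeta^*\le0$ for all $x$. The entries of $\zeta^*$ lie in $[\mu,1/\mu]$, where $\mu=(\gamma/n)e^{-2QL}$.

**The search.** Run the ellipsoid method on the box $[\mu/2,2/\mu]^{2n}$. A center outside the box is cut off by a face of the box. For a center $\zeta=(\alpha,\beta)$ inside it, let $x_i=\frac1{2Q}\log(\beta_i/\alpha_i)$. Then
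$$v(x)\cdot\zeta=\sum_i2\sqrt{\alpha_i\beta_i}\;c\big(S_i(x)-x_i\big)\ \ge\ \tfrac\mu2\,\|S(x)-x\|^2 .$$
Using Lemma 8, we can either confirm that $\|S(x)-x\|\le2\gamma^2$ and stop, or confirm that $\|S(x)-x\|\ge\gamma^2$. In the second case, $v(x)\cdot(\zeta-\zeta^*)\ge\mu\gamma^4/2$.

We have $Q\|x\|\le\log(2/\mu)$ and $\|S(x)\|\le\|x\|+4L$, so $\|v(x)\|\le\mu^{-O(1)}$. Hence an approximation of $v(x)$ to $O(\log(1/\mu))$ bits separates $\zeta$ from a fixed ball of radius $\mu^{O(1)}$ around $\zeta^*$.

Every cut keeps this ball. By the volume bound for the ellipsoid method [GLS88, Theorem 3.2.1], the search stops within time polynomial in $n$ and $\log(1/\mu)=O(QL+\log(n/\gamma))$. ∎
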